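\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\sech}{sech}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\cK}{\mathcal{K}}

\title{An Area Law and Fast Purification for\\ Continuously Monitored Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum filter of $n$ interacting spins, each under homodyne detection, is studied when the measurement rate exceeds a constant multiple of the interaction strength. Such systems have long been predicted to purify quickly and to obey an entanglement area law. Both predictions are proved here, with thresholds independent of $n$. The filter is expanded around the exponential family that solves it exactly in the absence of a Hamiltonian. Two copies of the expansion are then compared, and most terms are cancelled by exchanging the copies on clusters where they disagree. It is shown that every initial state purifies in time $O(\log n)$, which is optimal, for all few-body Hamiltonians of bounded strength per spin. It is also shown that on every graph of bounded degree the mean von Neumann entropy of a region is at most a constant times its boundary, up to an exponentially decaying transient. The Hamiltonian may depend on time and, through feedback, on the whole past record. As consequences, the filter is stable at a rate independent of $n$, and on a chain it stays close to matrix product states of polynomial bond dimension.
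\end{abstract}

\section{Introduction}

Many quantum devices consist of a large number of components that can be observed individually while they interact. The state of such a device, conditioned on the observations, is given by the quantum filter \cite{Bel,BHJ}. The dimension of the filter grows exponentially with the number $n$ of components, and whether it has a shorter description depends on how much entanglement it carries. Interactions create entanglement and local measurements remove it. This competition is predicted to produce a measurement-induced phase transition \cite{LCF,SRN,GH,FKNV}. On the strongly monitored side the prediction has two parts: a mixed state purifies at a rate independent of $n$, and the entropy of a region is bounded by the size of its boundary.

For circuits interrupted by \emph{projective} measurements, the strongly monitored phase follows from percolation, since each measurement cuts a wire of the circuit exactly \cite{Aha,SRN}. This argument is not available for continuous weak measurement. The propagator of the filter is then invertible, no wire is ever cut, and the rank of the state never decreases. The evidence for weak measurements has come from simulations and replica calculations, see for example \cite{SRS,BCA,FA}. Rigorous results on quantum trajectories give purification of a fixed finite-dimensional system \cite{MK}, with exponential rates in \cite{BFPP,BAGG}, but they do not bound the rates uniformly in the number of components. The strong-noise simulation theorem of \cite{TC} is uniform in $n$, but it concerns the state averaged over the noise. We know of no earlier proof of either prediction for general interacting spins under homodyne detection.

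The purpose of this paper is to prove both. Let $\gamma$ be the measurement rate and $J$ the interaction strength per spin. If $\gamma/J$ exceeds a constant depending only on the spin dimension $q$ and the number of spins in an interaction term, then for every initial state
\begin{equation}
\E\sqrt{1-\Tr\rho_t^2}\leq 2q^2n\,e^{-\gamma t/2}. \label{intro1}
\end{equation}
No geometry is assumed here, so all-to-all interactions are included. On a graph of bounded degree, above a threshold that also depends on the degree, every region $A$ satisfies
\begin{equation}
\E\, S(\rho_t^A)\leq c_1|\partial A|+c_2|A|e^{-\gamma t/4}, \label{intro2}
\end{equation}
with constants independent of $n$, $A$ and $t$. Both bounds hold under any feedback law of bounded strength.

Our starting point is the exponential projection filter of Gao, Zhang and Petersen \cite{GZP}. They observed that an exponential family generated by the spectral projections of the measured observable absorbs all measurement terms of the filter, so that only a Hamiltonian residual remains. We expand in this residual to all orders. The expansion has complex weights, and a termwise estimate loses a factor exponential in $nt$. We therefore take two copies and exchange them on a cluster of disagreement, a device that van den Berg used for classical Gibbs measures \cite{vdB}. The exchange is an exact symmetry, so it does not need positive weights. Outside the few clusters that survive, the series is summed back into a true filter, whose squared norm is a martingale, and the exponential loss disappears. Measuring purification by the antisymmetric part of two copies goes back to \cite{BFPP}. Taking a fractional power before averaging, as we do for the area law, is in the spirit of \cite{AM}.

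The rest of the paper proceeds as follows. Section 2 describes the model and the expansion around the exponential filter. Section 3 contains the main results: the cluster estimates in Subsection 3.1, purification and its consequences in Subsection 3.2, and the area law in Subsection 3.3. Section 4 treats interacting qubits and shows that the purification time has the optimal order. Section 5 gives conclusions.

\textbf{Notation.} The imaginary unit is $\ii$, logarithms are natural, and $[q]=\{1,\dots,q\}$. The symbol $\|\cdot\|$ denotes the Hilbert space norm or the operator norm, and $\|\cdot\|_1$ the trace norm. $S(\rho)=-\Tr\rho\log\rho$ is the von Neumann entropy, $I(\cdot:\cdot)$ is the mutual information, and $\rho^A$ is the marginal of $\rho$ on $A$.

\section{Preliminaries}

\subsection{System Formulation and Quantum Filter}

Let $V$ be a set of $n$ sites, each carrying a spin with Hilbert space $\mathbb{C}^q$, $q\geq2$. Site $j$ is monitored through a self-adjoint operator $L_j$ acting on that site, with orthonormal eigenvectors $|a\rangle$ and eigenvalues $\ell_j(a)$, $a\in[q]$. The product vectors $|x\rangle$, $x\in[q]^V$, are called \emph{basis states}. For $M\subset V$ and $z\in[q]^M$, let $P_z$ project onto the span of the basis states that equal $z$ on $M$.

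We work under the reference measure $\hat{\mathrm P}$, with expectation $\hE$, for which the photocurrents $Y_j(t)$, $j\in V$, are independent standard Wiener processes. Their filtration $\mathscr{Y}_t$ may be enlarged at time $0$ by independent randomness. The Hamiltonian is
\[
H(t)=\sum_{X\in\mathcal X}h_X(t),
\]
where $\mathcal X$ is a collection of nonempty subsets of $V$ with at most $k$ elements, and $h_X(t)$ is self-adjoint and acts on $X$.

\textbf{Assumption 2.1.} There are constants $\gamma,J>0$ and $J_X\geq 0$ such that
\begin{enumerate}
\item[(i)] $\frac12(\ell_j(a)-\ell_j(b))^2\geq\gamma$ for all $j$ and all $a\neq b$;
\item[(ii)] each $h_X$ is progressively measurable, $\|h_X(t)\|\leq J_X$, and $\sum_{X\ni j}J_X\leq J$ for all $j$.
\end{enumerate}

This assumption is in force throughout. It covers fixed, random and feedback Hamiltonians. The small parameter of the paper is
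\begin{equation}
\delta=8e\,k\,q^{3k}\,\frac{J}{\gamma}. \label{delta}
\end{equation}
Two distinct sites are adjacent if they lie in a common $X\in\mathcal X$. Distance in this \emph{interaction graph} is denoted by $d$. If no path joins $j$ to a set $B$, we put $d(j,B)=\infty$ and read any power with this exponent as $0$.

The unnormalized filter is \cite{Bel,BHJ}
\begin{equation}
d\bar\rho_t=-\ii[H,\bar\rho_t]dt+\sum_j\Big(L_j\bar\rho_tL_j-\tfrac12L_j^2\bar\rho_t-\tfrac12\bar\rho_tL_j^2\Big)dt+\sum_j(L_j\bar\rho_t+\bar\rho_tL_j)dY_j, \label{zakai}
\end{equation}
with $\bar\rho_0=\rho_0$. The conditional state is $\rho_t=\bar\rho_t/\Tr\bar\rho_t$. The physical law of the record has density $\Tr\bar\rho_t$ with respect to $\hat{\mathrm P}$ on $\mathscr Y_t$, and $\E$ denotes its expectation.

Choose a unit vector $\psi_0$ that purifies $\rho_0$ with a finite-dimensional reference system $R$, which is trivial if $\rho_0$ is pure. Then $\bar\rho_t$ is the marginal on $V$ of $|\psi_t\rangle\langle\psi_t|$, where
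\begin{equation}
d\psi_t=\Big(-\ii H(t)-\tfrac12\sum_jL_j^2\Big)\psi_t\,dt+\sum_jL_j\psi_t\,dY_j. \label{sse}
\end{equation}
In particular, $\E f=\hE(\|\psi_t\|^2f)$ for every nonnegative $\mathscr Y_t$-measurable $f$.

\subsection{The Exponential Filter and Its Residual}

Define the commuting self-adjoint operators
\[
\Lambda_t=\sum_j\big(L_jY_j(t)-L_j^2t\big).
\]
If $H=0$, then $\bar\rho_t=e^{\Lambda_t}\rho_0e^{\Lambda_t}$. This is the exponential filter of \cite{GZP}, written for $n$ channels. For general $H$, It\^o's formula shows that $\psi_t=e^{\Lambda_t}W_t\psi_0$, where $W_0=I$ and
\begin{equation}
\dot W_t=-\ii e^{-\Lambda_t}H(t)e^{\Lambda_t}W_t. \label{ode}
\end{equation}
The residual is thus an ordinary linear equation, which can be solved for each record by iteration.

Fix $t>0$. A \emph{history} $\omega$ consists of finitely many \emph{events} $(s_r,X_r)$, with $0<s_1<\dots<s_m<t$ and $X_r\in\mathcal X$, and a path $x:[0,t]\to[q]^V$. The path is constant between events, and at time $s_r$ it may change only on $X_r$. Histories carry the measure $d\omega$ that is counting measure in the discrete data and Lebesgue measure in the times. Put
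\begin{align}
\alpha(\omega)&=\prod_{r}\big(-\ii\langle x_{X_r}(s_r+)|h_{X_r}(s_r)|x_{X_r}(s_r-)\rangle\big)\nonumber\\
&\qquad\times\prod_j\exp\Big(\int_0^t\ell_j(x_j(s))dY_j(s)-\int_0^t\ell_j(x_j(s))^2ds\Big), \label{amp}\\
\xi(\omega)&=|x(t)\rangle\otimes\langle x(0)|\psi_0\rangle .\nonumber
\end{align}
Here $\langle x(0)|\psi_0\rangle$ is a vector of $R$. The integrals against $dY_j$ are finite sums of increments.

\textbf{Lemma 2.1.} Almost surely $\psi_t=\int\alpha(\omega)\xi(\omega)\,d\omega$, and the integral converges absolutely.

\emph{Proof.} Iterating (\ref{ode}) gives
\[
\psi_t=\sum_{m\geq0}(-\ii)^m\int_{0<s_1<\dots<s_m<t}e^{\Lambda_t-\Lambda_{s_m}}H(s_m)\cdots e^{\Lambda_{s_2}-\Lambda_{s_1}}H(s_1)e^{\Lambda_{s_1}}\psi_0\,ds.
\]
Expand each $H(s_r)$ into its terms and insert the basis $|x\rangle$, in which $\Lambda$ is diagonal. Since $Y$ is bounded on $[0,t]$, the histories with $m$ events contribute at most $c^{m+1}/m!$ in absolute value, where $c<\infty$ depends on the record and the system. \hfill$\Box$

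The measurement enters our estimates only through the next lemma.

\textbf{Lemma 2.2.} Let $\phi,\phi'$ be adapted solutions of (\ref{sse}) on $[s,s']$ with the same record and any bounded, progressively measurable Hamiltonian. Let $D\subset V$. Suppose that for every $j\in D$ there are $a\neq a'$ with $L_j\phi=\ell_j(a)\phi$ and $L_j\phi'=\ell_j(a')\phi'$ throughout $[s,s']$. Then
\[
\hE\big(\|\phi_{s'}\|\,\|\phi'_{s'}\|\ \big|\ \mathscr Y_s\big)\leq e^{-\gamma|D|(s'-s)}\|\phi_s\|\,\|\phi'_s\|.
\]

\emph{Proof.} The propagator is invertible, so we may assume that neither solution vanishes. Let $\mu_j=\langle\phi,L_j\phi\rangle/\|\phi\|^2$, and define $\mu'_j$ likewise. It\^o's formula gives $d\|\phi\|^2=2\|\phi\|^2\sum_j\mu_jdY_j$. Hence
\[
\frac{\|\phi_{s'}\|\|\phi'_{s'}\|}{\|\phi_s\|\|\phi'_s\|}
=\exp\Big(\int_s^{s'}(\mu+\mu')\cdot dY-\frac12\int_s^{s'}|\mu+\mu'|^2du\Big)\exp\Big(-\frac12\int_s^{s'}|\mu-\mu'|^2du\Big).
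\]
The first factor has conditional mean one, because $\mu$ and $\mu'$ are bounded. In the second, $\frac12|\mu-\mu'|^2\geq\gamma|D|$ by Assumption 2.1. \hfill$\Box$

\section{Two Copies of the Filter: Expansion and Analysis}

In this section we study $\Psi=\psi_t\otimes\psi_t$, in which both copies see the same record. This vector is the natural object for two reasons. Entanglement is detected by its failure to be symmetric under a partial exchange of the copies. Moreover, $\|\Psi\|=\|\psi_t\|^2$ is the density of the physical law, so norms of parts of $\Psi$ can be averaged under $\hat{\mathrm P}$ without any denominator.

\subsection{Clusters of Disagreement}

By Lemma 2.1,
\begin{equation}
\Psi=\int\alpha(\pi)\xi(\pi)\,d\pi, \label{pairs}
\end{equation}
where $\pi=(\omega,\omega')$ is a pair of histories with paths $x,x'$, $\alpha(\pi)=\alpha(\omega)\alpha(\omega')$ and $\xi(\pi)=\xi(\omega)\otimes\xi(\omega')$. For almost every pair the event times are distinct. We merge the events into one list and \emph{label} each by the copy to which it belongs. Then $d\pi$ is again counting measure in the discrete data and Lebesgue measure in the ordered times.

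The events whose support contains $j$ cut $\{j\}\times[0,t]$ into \emph{segments}, on each of which $x_j$ and $x'_j$ are constant. A segment is \emph{split} if $x_j\neq x'_j$ on it.

\textbf{Definition 3.1.} Form the graph whose nodes are the events and the split segments of $\pi$, with each split segment joined to the events at its ends. A \emph{cluster} $C$ is a connected component containing at least one split segment. Its \emph{top} $F(C)$ is the set of sites whose last segment belongs to $C$. It is \emph{old} if it contains a segment starting at time $0$. We write $|C|$ for its number of events and $\len(C)$ for the total length of its segments.

The nonempty tops partition the set of sites where $x(t)$ and $x'(t)$ differ. To \emph{exchange} a cluster means to interchange the values of the two copies on each of its segments and to change the label of each of its events.

\textbf{Lemma 3.1.} Exchanging a cluster $C$ produces a pair of histories with the same value of $\alpha$, and with the same clusters up to this exchange. It interchanges $x_j(t)$ and $x'_j(t)$ for $j\in F(C)$ and changes no other final value. If $C$ is not old, it leaves $x(0)$ and $x'(0)$ unchanged.

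\emph{Proof.} Let $(s,X)$ be an event of $C$. Every segment ending or starting at this event either belongs to $C$ or is not split. The exchange therefore interchanges the two copies on all of $X$, both just before and just after $s$. With its new label, the event is allowed and has the same matrix element in (\ref{amp}). An event outside $C$ meets no segment of $C$, so it is unaffected. On each segment, the product of the exponential factors of the two copies is symmetric in their values. Finally, the segments and their being split are unchanged. The remaining claims follow from the definitions. \hfill$\Box$

Suppose that we exchange all clusters selected by a rule depending only on tops and on being old. This map is an involution that fixes the times and permutes the discrete data, so it preserves $d\pi$.

We next sum over everything outside a given list of clusters. The \emph{diagram} of a cluster, also denoted by $C$, records its segments with their two values, and its events with their time, support, label, and the values of both copies on the support just before and after. Diagrams carry the measure $dC$, counting in the discrete data and Lebesgue in the times. Define the deterministic weight
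\begin{equation}
w(C)=e^{-\gamma\len(C)}\prod_{(s,X)\in C}J_X. \label{weight}
\end{equation}

\textbf{Lemma 3.2.} There are random vectors $\Psi[C_1,\dots,C_m]$ such that, for every bounded measurable $f$,
\begin{equation}
\int\alpha(\pi)\xi(\pi)\sum f(C_1,\dots,C_m)\,d\pi=\int f(C_1,\dots,C_m)\Psi[C_1,\dots,C_m]\,dC_1\cdots dC_m, \label{marked}
\end{equation}
where the sum runs over ordered $m$-tuples of distinct clusters of $\pi$. For every $M\subset V$,
\begin{equation}
\hE\sum_{z\in[q]^M}\big\|(P_z\otimes P_z)\Psi[C_1,\dots,C_m]\big\|\leq\prod_{r=1}^mw(C_r). \label{key}
\end{equation}
If $\rho_0$ is a basis state, the vector is zero whenever some $C_r$ is old.

\emph{Proof.} If the diagrams cannot occur together as distinct clusters, set $\Psi[C_1,\dots,C_m]=0$. Otherwise let $D(s)$ be the set of sites lying on one of their segments at time $s$. Then $\int_0^t|D(s)|ds=\sum_r\len(C_r)$. A pair has these diagrams among its clusters exactly when each of its two histories satisfies the following conditions.
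\begin{enumerate}
\item[(a)] It contains the events of the diagrams that carry its label. At every event of the diagrams, of either label, it takes the recorded values on the support.
\item[(b)] It takes the recorded value on every segment of the diagrams.
\item[(c)] It has no further event $(s,X)$ with $X\cap D(s)\neq\emptyset$.
\end{enumerate}
These conditions concern the two histories separately. Hence the integral of $\alpha\xi$ over all remaining data is a product $\phi_t\otimes\phi'_t$. We take this as $\Psi[C_1,\dots,C_m]$, and (\ref{marked}) follows from Fubini's theorem.

Apply Lemma 2.1 between consecutive events of the diagrams. It shows that $\phi_t$ is the final value of the following adapted process. At time $0$, project $\psi_0$ onto the recorded values of the first copy on the sites of $D(0+)$. Between the events, solve (\ref{sse}) with the self-adjoint Hamiltonian
\[
\sum_{X\cap D(s)=\emptyset}h_X(s).
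\]
At an event $(s,X)$ where the first copy acts and goes from $a$ to $b$ on $X$, multiply by $-\ii\langle b|h_X(s)|a\rangle\,|b\rangle\langle a|$. At an event where the second copy acts, multiply by the projection onto the recorded value of the first copy on $X$. Condition (b) then holds automatically, because only diagonal operators act on a site in the interior of one of its segments. The process $\phi'$ is defined in the same way with the copies reversed.

Initially $\|\phi\|\|\phi'\|\leq1$. At each event this product is multiplied by at most $J_X$. Between events, Lemma 2.2 applies with $D=D(s)$. Successive conditioning gives
\[
\hE\|\phi_t\|\|\phi'_t\|\leq\prod_rw(C_r).
\]
Now (\ref{key}) follows from $\sum_z\|P_z\phi_t\|\|P_z\phi'_t\|\leq\|\phi_t\|\|\phi'_t\|$. If $\psi_0$ is a basis state and some $C_r$ is old, one of the two initial projections annihilates it. \hfill$\Box$

The right-hand side of (\ref{key}) contains no factor from the rest of the system. It remains to add up the weights.

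\textbf{Lemma 3.3.} For every site $j$,
\begin{equation}
\int_{j\in F(C),\ |C|\geq1}\delta^{-|C|}e^{\gamma\len(C)/2}w(C)\,dC\leq\frac1{2k}. \label{tree}
\end{equation}
\emph{Proof.} See the Appendix.

A cluster with $j\in F(C)$ and no event is the single segment $\{j\}\times[0,t]$. It is old, it has $q(q-1)$ diagrams, and each has weight $e^{-\gamma t}$. Every old cluster with nonempty top has $\len(C)\geq t$. A cluster whose top contains two different sites $j,j'$ has $|C|\geq d(j,j')$. Consequently, for $\delta\leq1$ and $j\notin B$,
\begin{equation}
\int_{j\in F(C),\ C\text{ old}}w(C)\,dC\leq q^2e^{-\gamma t/2},\qquad
\int_{j\in F(C),\ F(C)\cap B\neq\emptyset}w(C)\,dC\leq\delta^{d(j,B)}. \label{two}
\end{equation}

\subsection{Purification and Stability of the Quantum Filter}

We prove a statement somewhat more general than (\ref{intro1}). Let $V=A\cup M\cup B$ be a partition, whose parts may be empty. Put $p_t(z)=\Tr(P_z\rho_t)$ for $z\in[q]^M$, and let $\rho^A_{t,z}$ be the marginal on $A$ of $P_z\rho_tP_z/p_t(z)$. This is the state of $A$ after an ideal measurement of $M$ at time $t$.

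\textbf{Theorem 3.1.} Suppose $\delta\leq1$. For every $\rho_0$ and $t>0$,
\begin{equation}
\E\sum_zp_t(z)\sqrt{1-\Tr\big[(\rho^A_{t,z})^2\big]}\leq2q^2|A|e^{-\gamma t/2}+2\sum_{j\in A}\delta^{d(j,B)}. \label{thm1}
\end{equation}
In particular, the choice $A=V$ gives the purification bound (\ref{intro1}).

\emph{Proof.} Put $\psi_z=P_z\psi_t$ and $\Psi_z=\psi_z\otimes\psi_z$. Let $\Sw_A$ interchange the two copies of $A$. Then
\[
\|(I-\Sw_A)\Psi_z\|^2=2\|\psi_z\|^4\Big(1-\Tr\big[(\rho^A_{t,z})^2\big]\Big),
\]
so the left-hand side of (\ref{thm1}) equals $2^{-1/2}\,\hE\sum_z\|(I-\Sw_A)\Psi_z\|$.

Call a cluster \emph{bad} if its top meets $A$ and, in addition, it is old or its top meets $B$. Let $N(\pi)\leq n$ be the number of bad clusters. Write $\Psi=\Psi^0+\Psi^1$, where $\Psi^0$ is the part of (\ref{pairs}) with $N=0$.

Consider a pair with $N=0$ in which both copies end at $z$ on $M$. No top meets $M$. The clusters whose tops meet $A$ are therefore not old and have their tops inside $A$, and these tops cover all sites of $A$ where the copies end differently. By Lemma 3.1, exchanging all these clusters preserves $\alpha(\pi)$ and replaces $\xi(\pi)$ by $\Sw_A\xi(\pi)$. Hence
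\[
(I-\Sw_A)(P_z\otimes P_z)\Psi^0=0 .
\]
For the other part, use $1_{N\geq1}=\sum_{m\geq1}(-1)^{m+1}\binom Nm$ and (\ref{marked}) to obtain
\[
\Psi^1=\sum_{m\geq1}\frac{(-1)^{m+1}}{m!}\int_{\text{all }C_r\text{ bad}}\Psi[C_1,\dots,C_m]\,dC_1\cdots dC_m.
\]
Let $\beta=\int_{C\text{ bad}}w(C)\,dC$. By (\ref{key}),
\[
\hE\sum_z\|(P_z\otimes P_z)\Psi^1\|\leq e^\beta-1.
\]
Since $\|I-\Sw_A\|\leq2$, the left-hand side of (\ref{thm1}) is at most $\sqrt2(e^\beta-1)$. It is also at most $1$. The smaller of these two numbers is at most $2\beta$, as one sees by treating $\beta\leq\frac12$ and $\beta>\frac12$ separately. Finally, (\ref{two}) shows that $2\beta$ is at most the right-hand side of (\ref{thm1}). \hfill$\Box$

A first consequence is that a wrong initialization is forgotten at a rate that does not depend on $n$.

\textbf{Corollary 3.1.} Suppose $\delta\leq1$. Let $\sigma_t$ be the filter computed from the same record and Hamiltonian, but from an initial state $\sigma_0$ with $\rho_0\leq\kappa\sigma_0$. Then
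\[
\E\big(1-\Tr(\rho_t\sigma_t)\big)\leq4\kappa q^2n\,e^{-\gamma t/2}.
\]
For $\sigma_0=q^{-n}I$, this holds for every $\rho_0$ with $\kappa=q^n$.

\emph{Proof.} Let $1-\eta$ be the largest eigenvalue of $\sigma_t$, and let $\Pi$ project onto a corresponding eigenvector. Then $\eta\leq1-\Tr\sigma_t^2$ and
\[
1-\Tr(\rho_t\sigma_t)\leq\eta+\Tr\big(\rho_t(I-\Pi)\big).
\]
The solution map of (\ref{zakai}) preserves positivity, so $\bar\rho_t\leq\kappa\bar\sigma_t$. Each of the two terms therefore has expectation at most $\kappa\hE(\eta\Tr\bar\sigma_t)$. Apply (\ref{intro1}) with initial state $\sigma_0$. \hfill$\Box$

A second consequence is that on a chain the filter stays near a family with polynomially many parameters.

\textbf{Corollary 3.2.} Let $V=\{1,\dots,n\}$, and let every $X\in\mathcal X$ be a single site or a pair of neighbours. Suppose that $\delta\leq\frac12$ and that $\rho_0$ is pure. For $0<\varepsilon<1$, let $\mathcal M$ be the set of matrix product vectors with bond dimension at most $(8n/\varepsilon)^{\log q/\log(1/\delta)}$. Then
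\[
\E\inf_{\varphi\in\mathcal M}\Big\|\frac{\psi_t}{\|\psi_t\|}-\varphi\Big\|^2\leq\varepsilon+4q^2n^2e^{-\gamma t/2}.
\]

\emph{Proof.} Put $l=\lfloor\log(8n/\varepsilon)/\log(1/\delta)\rfloor$. Let $\eta_j$ be the squared distance from $\psi_t/\|\psi_t\|$ to the vectors of Schmidt rank at most $q^l$ across the bond $(j,j+1)$. If $j+l\geq n$, then $\eta_j=0$. Otherwise take $A=\{1,\dots,j\}$ and $M=\{j+1,\dots,j+l\}$. Replace each $\psi_z$ by the leading term of its Schmidt decomposition between $A$ and $B$. The sum over $z$ has Schmidt rank at most $q^l$, and hence
\[
\eta_j\leq\sum_zp_t(z)\big(1-\|\rho^A_{t,z}\|\big)\leq\sum_zp_t(z)\sqrt{1-\Tr\big[(\rho^A_{t,z})^2\big]}.
\]
Theorem 3.1 gives $\E\eta_j\leq2q^2ne^{-\gamma t/2}+4\delta^{l+1}$. Now use Lemma A2 and $8n\delta^{l+1}\leq\varepsilon$. \hfill$\Box$

\subsection{The Area Law}

The bound (\ref{thm1}) becomes useful only when the measured layer $M$ is thick enough to compensate for the sum over $A$. In dimension two or higher this costs a logarithm of the boundary. To obtain a strict area law, we split the entropy into contributions of single sites. For $A\subset V$, let $\partial A$ be the set of sites of $A$ adjacent to $V\setminus A$.

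\textbf{Theorem 3.4.} Suppose that the interaction graph has degree at most $\Delta$, where $\Delta\geq1$, and that $\delta\leq(30\Delta^2)^{-4k}$. For every $\rho_0$, every $A\subset V$ and every $t>0$,
\begin{equation}
\E\,S(\rho^A_t)\leq\Big(400\,\Delta^2\delta^{1/(2k)}\,|\partial A|+1200\,q\,\Delta^4e^{-\gamma t/4}\,|A|\Big)\log q. \label{area}
\end{equation}
If $\rho_0$ is a basis state, the second term can be omitted.

\emph{Proof.} Put $B=V\setminus A$. The proof has four steps.

\emph{Step 1: reduction to one site.} Let $\mathsf X_j$ be the outcome of an ideal measurement of site $j$ in the state $\psi_t/\|\psi_t\|$. Measuring all of $A$ leaves $BR$ in a pure state, so $I(\mathsf X_A:BR)$ equals the entropy of $BR$, which is $S(\rho_t^A)$. Order $A$ arbitrarily, and let $M_j$ be the set of predecessors of $j$. The chain rule gives
\begin{equation}
S(\rho_t^A)=\sum_{j\in A}I_j,\qquad I_j=I(\mathsf X_j:BR\,|\,\mathsf X_{M_j}). \label{chain}
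\end{equation}
Fix $j\in A$ and put $M=M_j$. Define $\psi_z$ and $\Psi_z$ as before. In the state $\psi_z/\|\psi_z\|$, let $\varepsilon_z$ be half the trace distance between the joint state of $\mathsf X_j$ and $BR$ and the product of its marginals. By Lemma A1,
\begin{equation}
\E I_j\leq4\log q\ \hE\sum_z\|\psi_z\|^2\sqrt{\varepsilon_z}. \label{Ij}
\end{equation}
By duality for the trace norm, there are self-adjoint contractions $O_a$ on $BR$, depending on $z$ and on the record, such that
\begin{equation}
2\|\psi_z\|^4\varepsilon_z=\langle\Psi_z,T\Psi_z\rangle,\qquad
T=\sum_{a,a'}\big(|a\rangle\langle a|_j\,(O_a-O_{a'})\big)\otimes|a'\rangle\langle a'|_j. \label{T}
\end{equation}
The tensor product in (\ref{T}) separates the two copies, and $\|T\|\leq2$.

\emph{Step 2: cancellation.} Expand the right vector in $\langle\Psi_z,T\Psi_z\rangle$ over pairs $\pi$ and the left vector over pairs $\tilde\pi$. A term vanishes unless all of the following hold:
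\begin{itemize}
\item all four histories end at $z$ on $M$;
\item $\pi$ and $\tilde\pi$ have the same final values on $A$, copy by copy;
\item the final values $a,a'$ of the two copies at $j$ are different.
\end{itemize}
Call such $(\pi,\tilde\pi)$ \emph{relevant}. Its contribution is
\begin{equation}
\overline{\alpha(\tilde\pi)}\,\alpha(\pi)\,\langle\tilde\zeta,(O_a-O_{a'})\zeta\rangle\,\langle\tilde\zeta',\zeta'\rangle, \label{term}
\end{equation}
where $\zeta=|x_B(t)\rangle\otimes\langle x(0)|\psi_0\rangle$, and $\zeta',\tilde\zeta,\tilde\zeta'$ are defined likewise from the other three histories.

In a relevant term, the set of sites of $A$ at which the two copies end differently is the same for $\pi$ and $\tilde\pi$. Join two sites of this set if they lie in the top of one cluster of $\pi$, or of one cluster of $\tilde\pi$. Let $U$ be the connected component of $j$.

The \emph{type} of a cluster with nonempty top is $\tau=(F,o)$, where $F$ is the top, and $o=1$ if the cluster is old and $o=0$ otherwise. Let $\cK$ and $\tilde\cK$ be the sets of types of the clusters of $\pi$ and of $\tilde\pi$ whose tops meet $U$. The couple $(\cK,\tilde\cK)$ is \emph{admissible} in the following sense. Each of the two sets has pairwise disjoint tops, all meeting $A$. Their intersections with $A$ form two partitions of the same set containing $j$. No nonempty proper subset of that set is a union of blocks in both partitions.

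Conversely, fix an admissible couple. A relevant term gives rise to it exactly when $\pi$ has a cluster of each type in $\cK$ and $\tilde\pi$ has a cluster of each type in $\tilde\cK$. Let $\Psi_{\cK}$ be the part of (\ref{pairs}) coming from pairs with a cluster of each type in $\cK$, and put $\Psi_{\cK,z}=(P_z\otimes P_z)\Psi_\cK$. We have shown that
\begin{equation}
\langle\Psi_z,T\Psi_z\rangle=\sum_{(\cK,\tilde\cK)\text{ admissible}}\langle\Psi_{\tilde\cK,z},T\Psi_{\cK,z}\rangle. \label{decomp}
\end{equation}

Call a couple \emph{bad} if one of its types is old or has a top meeting $B$. For a couple that is not bad, exchange the clusters of types in $\cK$ in $\pi$ and those of types in $\tilde\cK$ in $\tilde\pi$. By Lemma 3.1, this interchanges the final values on $U$ in both pairs. It preserves relevance, the couple, both amplitudes and the four vectors $\zeta,\zeta',\tilde\zeta,\tilde\zeta'$. It also interchanges $a$ and $a'$, so (\ref{term}) changes sign. Thus only bad couples contribute to (\ref{decomp}), and
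\begin{equation}
\|\psi_z\|^4\varepsilon_z\leq\sum_{(\cK,\tilde\cK)\text{ bad}}\|\Psi_{\cK,z}\|\,\|\Psi_{\tilde\cK,z}\|. \label{pathwise}
\end{equation}

\emph{Step 3: averaging.} Put $w(\tau)=\int_{C\text{ of type }\tau}w(C)\,dC$. A pair has at most one cluster of a given type. Lemma 3.2 therefore gives
\[
\hE\sum_z\|\Psi_{\cK,z}\|\leq\prod_{\tau\in\cK}w(\tau).
\]
Take square roots in (\ref{pathwise}) and use their subadditivity. Then apply the Cauchy--Schwarz inequality jointly in the record and in $z$. With (\ref{Ij}), this yields
\begin{equation}
\E I_j\leq4\log q\sum_{(\cK,\tilde\cK)\text{ bad}}\ \prod_{\tau\in\cK}\sqrt{w(\tau)}\prod_{\tau\in\tilde\cK}\sqrt{w(\tau)}. \label{avg}
\end{equation}

\emph{Step 4: summation.} The sites touched by a cluster form a connected set containing its top. This set has at most $k|C|$ elements if $|C|\geq1$. For each possible top $F$, choose a smallest connected set $\hat F\supset F$, and write $s(\tau)=|\hat F|$ for $\tau=(F,o)$. By Lemma 3.3 and the description of clusters without events,
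\[
w(F,0)\leq\delta^{s/k},\qquad w(F,1)\leq q^2e^{-\gamma t/2}\delta^{(s-1)/k},\qquad s=|\hat F|.
\]
Put $u=\delta^{1/(4k)}$, $u_0=1/(30\Delta^2)$ and $v=q\,u_0^{-2}e^{-\gamma t/4}$. By hypothesis $u\leq u_0$, so
\begin{equation}
\sqrt{w(F,0)}\leq u^{2s},\qquad\sqrt{w(F,1)}\leq v\,u_0^{2s}. \label{uv}
\end{equation}

Let $0<\lambda\leq u_0$. A type whose top contains a given site $j'$ is specified by a connected set $\hat F\ni j'$, a subset of it, and the value of $o$. Lemma A3 and $2e\Delta\lambda\leq\frac15$ give
\begin{equation}
\sum_{\tau:\ j'\in F}\lambda^{s(\tau)}\leq2\sum_{s\geq1}(2e\Delta\lambda)^s\leq\frac12. \label{half}
\end{equation}
For an admissible couple, let $Z$ be the union of the sets $\hat F$ over the types of $\cK$ and $\tilde\cK$. Then $Z$ is connected, contains $j$, and satisfies $|Z|\leq\sum_{\cK}s(\tau)+\sum_{\tilde\cK}s(\tau)$. For fixed $Z$, by (\ref{half}), the sum of $\prod_{\cK}\lambda^{s(\tau)}$ over all sets of types with tops in $Z$ is at most $e^{|Z|/2}$. Using Lemma A3 again, and $e^2\Delta\lambda\leq\frac14$, we obtain for every $m_0\geq1$
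\begin{equation}
\sum_{\substack{(\cK,\tilde\cK)\text{ admissible}\\|Z|\geq m_0}}\ \prod_{\tau\in\cK}\lambda^{2s(\tau)}\prod_{\tau\in\tilde\cK}\lambda^{2s(\tau)}
\leq\sum_{m\geq m_0}(e\Delta)^m\lambda^me^m\leq\frac43(e^2\Delta\lambda)^{m_0}. \label{sum}
\end{equation}

Assume first that $v\leq1$. By (\ref{uv}) and (\ref{sum}) with $\lambda=u_0$ and $m_0=1$, the couples containing an old type contribute at most $v/3$ to the sum in (\ref{avg}). In every other bad couple, $Z$ meets $B$, so $|Z|\geq d(j,B)+1$. For these couples use (\ref{sum}) with $\lambda=u$. It follows that
\begin{equation}
\E I_j\leq4\log q\,\Big(\frac v3+\frac43(e^2\Delta u)^{d(j,B)+1}\Big). \label{final}
\end{equation}
At most $|\partial A|\Delta^{r-1}$ sites of $A$ lie at distance $r\geq1$ from $B$. Since $e^2\Delta^2u\leq\frac14$,
\[
\sum_{j\in A}(e^2\Delta u)^{d(j,B)+1}\leq\frac43e^4\Delta^2u^2|\partial A|.
\]
Summing (\ref{final}) over $j$ proves (\ref{area}), because $\frac{64}{9}e^4<400$ and $\frac43v=1200q\Delta^4e^{-\gamma t/4}$.

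If $v>1$, then (\ref{area}) follows from $S(\rho^A_t)\leq|A|\log q$. If $\rho_0$ is a basis state, Lemma 3.2 shows that couples containing an old type contribute nothing to (\ref{decomp}). Then (\ref{final}) holds for all $t$ without the term $v/3$. \hfill$\Box$

The entanglement of formation between $A$ and its complement is convex and is at most $S(\rho^A)$. Its mean therefore obeys the bound (\ref{area}) for every conditional average of $\rho_t$. This includes the filter that retains only part of the record, and the unconditional solution of the master equation.

\section{Example: Interacting Qubits with Local Dispersive Readout}

Let $q=k=2$ and $L_j=\sqrt{\gamma/2}\,\sigma^z_j$. Then $\delta=1024e\,J/\gamma$.

Consider first an ensemble with collective interactions and individual controls,
\[
H(t)=\frac gn\sum_{j<j'}\sigma_j^x\sigma_{j'}^x+\sum_ju_j(t)\sigma_j^y,\qquad|u_j(t)|\leq\bar u.
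\]
The controls may be arbitrary functionals of the past record. We can take $J=|g|+\bar u$. If $\gamma\geq1024e\,J$, Theorem 3.1 gives
\[
\E\sqrt{1-\Tr\rho_t^2}\leq\varepsilon\qquad\text{for all }t\geq\frac2\gamma\log\frac{8n}\varepsilon .
\]
Thus no such controller can keep the system entangled with a reference for much longer than $\gamma^{-1}\log n$.

This order cannot be improved. Take $H=0$ and $\rho_0=2^{-n}I$, so that the exponential filter is exact and the qubits are independent. For one qubit, the density of the physical law is $e^{-\gamma t}\cosh(\sqrt{2\gamma}Y_j(t))$, and the purity is $1-\frac12\sech^2(\sqrt{2\gamma}Y_j(t))$. By Jensen's inequality,
\[
\E\sech^2(\sqrt{2\gamma}Y_j(t))=e^{-\gamma t}\,\hE\sech(\sqrt{2\gamma}Y_j(t))\geq e^{-2\gamma t}.
\]
Hence $\E\Tr\rho_t^2\leq\exp(-\frac n2e^{-2\gamma t})$, and the mean purity is still at most $e^{-1/2}$ at time $(\log n)/(2\gamma)$.

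Now place the qubits on a box in $\mathbb Z^\nu$. Allow arbitrary nearest-neighbour terms of norm at most $g>0$, together with the same controls. Then $\Delta=2\nu$ and $J=2\nu g+\bar u$. Theorem 3.4 applies once $\gamma\geq1024e\,(120\nu^2)^8J$. Starting from a basis state, it gives at all times
\[
\E\,S(\rho_t^A)\leq1600\,\nu^2\Big(\frac{1024e\,J}{\gamma}\Big)^{1/4}|\partial A|\log2 .
\]
For $\nu=1$, Corollary 3.2 applies already when $\gamma\geq2048e\,J$, and the exponent in its bond dimension tends to zero as $\gamma/J\to\infty$. These thresholds are far above the values seen in simulations, and we have not tried to optimize them. Their significance is that they do not depend on the size of the system.

\section{Conclusions}

The purifying, area-law phase of continuously monitored spin systems has been established for general few-body Hamiltonians, including feedback Hamiltonians. The proof expands two copies of the filter around the exponential filter, cancels the clusters on which the copies can be exchanged, and sums everything else back into a true filter. It gives purification in the optimal time $O(\log n)$, an area law on every graph of bounded degree, and stability at a rate independent of $n$. We have not proved the existence of the weakly monitored phase, and Corollary 3.2 asserts the existence of an approximation without giving an algorithm. The following questions remain:
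\begin{itemize}
\item A proof of the volume-law phase for weak homodyne detection;
\item A recursive projection filter on matrix product states with a guaranteed error and polynomial running time;
\item Stability in time $O(\log n)$ from an arbitrary wrong initial state; and
\item The area law for interactions that decay as a power of the distance.
\end{itemize}

\section*{APPENDIX}

\textbf{Lemma A1.} Let $\rho$ be a state of a $q$-dimensional system $\mathsf X$ and a finite-dimensional system $\mathsf B$, and put $\varepsilon=\frac12\|\rho-\rho^{\mathsf X}\otimes\rho^{\mathsf B}\|_1$. Then $I(\mathsf X:\mathsf B)\leq4\sqrt\varepsilon\log q$.

\emph{Proof.} By Lemma 2 of \cite{Win}, if half the trace distance between two states is at most $\varepsilon\leq1$, their conditional entropies of $\mathsf X$ given $\mathsf B$ differ by at most
\[
2\varepsilon\log q+(1+\varepsilon)h\Big(\frac{\varepsilon}{1+\varepsilon}\Big),
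\]
where $h$ is the binary entropy. Apply this to $\rho$ and $\rho^{\mathsf X}\otimes\rho^{\mathsf B}$, and use the standard bound $h(p)\leq2\sqrt{p(1-p)}\log2$. \hfill$\Box$

\textbf{Lemma A2.} (Lemma 1 of \cite{VC}.) Let $\psi$ be a unit vector on a chain. Let $\eta_j$ be the sum of its squared Schmidt coefficients beyond the largest $\chi$ across the bond $(j,j+1)$. There is a matrix product vector $\varphi$ of bond dimension at most $\chi$ with $\|\psi-\varphi\|^2\leq2\sum_j\eta_j$.

\textbf{Lemma A3.} (See \cite{BCKL}.) In a graph of degree at most $\Delta$, at most $(e\Delta)^m$ connected sets of $m$ vertices contain a given vertex.

\emph{Proof of Lemma 3.3.} We use the spanning-tree bound familiar from cluster expansions. A diagram with at least one event is determined by its events and the values recorded at them. Indeed, each of its segments runs from an event to the nearest event of the diagram on the same site in that time direction, or to the end of $[0,t]$.

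Let $j\in F(C)$ and $|C|\geq1$. The last segment on $j$ starts at an event, which we call the root. Regard the events as vertices, and the segments joining two events as edges. Choose a spanning tree by a fixed rule. An event has at most $2k$ \emph{ports}, a port being a site of its support together with a direction in time. Each event other than the root is attached to its parent through a port of the parent, and each port is used at most once.

The integrand in (\ref{tree}) is $e^{-\gamma\len(C)/2}\prod(J_X/\delta)$. It can only increase if we keep in $\len(C)$ just the last segment on $j$ and the edges of the tree. The change of variables from the event times to these lengths has Jacobian one. Given the port through which an event is attached, we must choose
\begin{itemize}
\item the length of the attaching segment;
\item a support $X$ containing the site of the port;
\item one of two labels;
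\item at most $q^{3k}$ values, namely those of the acting copy before and after the event and those of the other copy.
\end{itemize}
Dropping all consistency conditions, the total weight of these choices is at most
\[
\frac{2q^{3k}J}{\delta}\int_0^\infty e^{-\gamma s/2}ds=\frac{4q^{3k}J}{\gamma\delta}=\frac1{2ek}.
\]
The same bound holds for the root. The trees with at most $N$ levels therefore have total weight at most $g_N$, where $g_0=0$ and
\[
g_{N+1}=\frac{(1+g_N)^{2k}}{2ek}.
\]
Since $(1+\frac1{2k})^{2k}\leq e$, induction gives $g_N\leq\frac1{2k}$. Letting $N\to\infty$ proves (\ref{tree}). \hfill$\Box$

\end{document}
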